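\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Dg}{\mathfrak{D}(\mathfrak{g})}
\newcommand{\Uk}{\mathfrak{U}_{[k]}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oa}{\mathcal{O}_\alpha}
\newcommand{\id}{\mathbf{1}}
\newcommand{\CeP}{\mathrm{C}_{=}\mathrm{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
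\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\St}{St}

\title{Edmonds' Problem with Unboundedly Many Commuting Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider variables split into $k$ parts, where two variables commute exactly when they lie in different parts. Arvind, Chatterjee and Mukhopadhyay \cite{ACM24} compute the rank of a linear matrix in such variables in polynomial time for each fixed $k$. When $k$ is part of the input, the best polynomial-time guarantee we know of is a factor-$2$ approximation.

We give a deterministic polynomial-time approximation scheme whose exponent does not depend on $k$. It finds an invertible submatrix of at least $1-\varepsilon$ times the maximum size in time $N^{O(1/\varepsilon^3)}$, where $N$ is the input length. It works for an arbitrary commutation graph given as input, and also over the enveloping algebra of any finite-dimensional Lie algebra over $\Q$.

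We also determine the complexity of identity testing for partially commutative circuits of polynomial degree: with $k$ unbounded it is $\CeP$-complete, already for skew circuits. Without a degree bound it is PSPACE-hard. The exact problems for linear matrices and for automata with unboundedly many tapes remain open.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Take a finite set $X$ of variables and rational $s\times s$ matrices $A_0$ and $A_x$ $(x\in X)$, and form the linear matrix
\[
T=A_0+\sum_{x\in X}A_x\,x .
\]
Edmonds' problem \cite{Edm67} asks for the rank of $T$. If the variables commute, a random substitution gives the answer, and a deterministic polynomial-time algorithm would imply circuit lower bounds \cite{KI04}. Bl\"aser, Jindal and Pandey \cite{BJP18} found a deterministic polynomial-time approximation scheme (PTAS). If no two variables commute, the rank is taken over the free skew field, and it can be computed exactly in deterministic polynomial time \cite{GGOW16,IQS18,HH21}.

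Arvind, Chatterjee and Mukhopadhyay \cite{ACM24} studied the range between these cases. Write $X_{[k]}=X_1\sqcup\dots\sqcup X_k$, and let two distinct variables commute exactly when they belong to different parts. The ring $\Q\langle X_{[k]}\rangle$ has a universal skew field of fractions $\Uk$ \cite{KVV20}. For parts of size at most $n$, they compute the rank of $T$ over $\Uk$ in time $(ns)^{2^{O(k\log k)}}$. All three of their closing questions concern the dependence on $k$. The last asks what happens to the equivalence problem for $k$-tape automata when $k$ is unbounded, a question also posed by Worrell \cite{Wor13} and in \cite{ACDM21}.

This paper is about unbounded $k$. The rank over $\Uk$ lies between the commutative and the noncommutative rank, which differ by a factor of at most two \cite{FR04}. We know of no earlier polynomial-time algorithm, even a randomized one, that improves on this factor. Our main theorem brings it arbitrarily close to one.

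The theorem holds for every pattern of commutation. For a graph $\Gamma$ on $X$, let
\[
R_\Gamma=\Q\langle X\rangle\,/\,(xx'-x'x:\ xx'\text{ an edge of }\Gamma).
\]
Define $\rank_\Gamma(T)$ as the largest rank of $\varphi(T)$ over all $\Q$-algebra homomorphisms $\varphi$ from $R_\Gamma$ to skew fields. For the complete $k$-partite graph this is the rank over $\Uk$ (Section~\ref{sec:rank}).

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a graph $\Gamma$, a linear matrix $T$ over $R_\Gamma$ and $\varepsilon\in(0,1)$, and outputs a square submatrix of $T$ of full $\Gamma$-rank and of size at least $(1-\varepsilon)\rank_\Gamma(T)$. It uses $N^{O(1/\varepsilon^3)}$ bit operations, where $N$ is the length of $(\Gamma,T)$.

In particular, the rank over $\Uk$ has a deterministic PTAS with $k$ part of the input.
\end{theorem}

\begin{remark}\label{rmk:scope}
Theorem~\ref{thm:main} does not decide singularity, for which one needs $\varepsilon<1/s$. A deterministic running time polynomial in both $N$ and $1/\varepsilon$ would solve the commutative Edmonds problem. Whether the exact problem has a \emph{randomized} polynomial-time algorithm for unbounded $k$ is not settled here, and neither is the equivalence problem for automata.
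\end{remark}

\paragraph{Identity testing of partially commutative circuits}
Equivalence of $k$-tape weighted automata amounts to identity testing of algebraic branching programs (ABPs) over $X_{[k]}$ \cite{HK91,Wor13}. Worrell's randomized test evaluates the input on tensor products of matrices. It uses only a bound on the degree, so for fixed $k$ it also handles circuits of polynomial degree in polynomial time. Circuits in commuting variables can be tested in randomized polynomial time as well. One might therefore expect the same for every partition.

This is false unless $\mathrm{NP}\subseteq\mathrm{BPP}$. It fails already for \emph{skew} circuits, in which each product gate has a variable or a constant as one of its inputs. These differ from ABPs only in that a variable may be multiplied on either side.

\begin{theorem}\label{thm:hard}
Consider the problem of deciding whether a circuit with integer constants computes zero in $\Q\langle X_{[k]}\rangle$, with $k$ part of the input.
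\begin{enumerate}
\item For circuits whose formal degree is at most their size, the problem is $\CeP$-complete, and in particular $\mathrm{coNP}$-hard. It remains so for skew circuits.
\item For general circuits, the problem is $\mathrm{PSPACE}$-hard.
\end{enumerate}
Both lower bounds hold with two variables in each part.
\end{theorem}

Thus a polynomial-time equivalence test for automata with unboundedly many tapes would have to use the fact that an automaton multiplies on one side only.

\subsection{Proof Idea}\label{sec:idea}

The algorithm of \cite{ACM24} certifies rank by a substitution in a tensor product of matrix algebras, with one factor for each part. Such certificates are too large even for approximation. Let $T$ be the direct sum of $k$ generic skew-symmetric $3\times3$ matrices, each in its own part. Its rank is $3k$, but a block has rank at most $2$ when its variables are scalars. To certify rank $2k+j$, one needs at least $j$ tensor factors of dimension two or more. We therefore use no matrix substitutions.

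\paragraph{Passing to a nilpotent Lie algebra}
The relations of $R_\Gamma$ say that certain Lie brackets vanish. After homogenizing $T$, we also set all brackets of length at least $c$ to zero. This leaves a Lie algebra $\g$ of dimension $N^{O(c)}$. We show that reading $T$ over the enveloping algebra $U(\g)$ loses at most a $1/c$ fraction of the rank. The reason is that any homomorphism $\varphi:R_\Gamma\to\D$ gives a $\g$-module $\D[\tau]/(\tau^c)$, on which $x$ acts as $\tau\varphi(x)$. Only the last of its $c$ layers is wasted.

\paragraph{Approximating the rank over an enveloping algebra}
The algebra $U(\g)$ is a deformation of a commutative polynomial ring, with a parameter $h$ that counts commutators. Each bracket, such as $[x,x']$, gets a commuting variable of its own. We run Gaussian elimination in $e$ rounds. A round pivots on a block that is invertible at $h=0$, discards the $h^0$ term of the Schur complement, and divides by $h$.

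Making the discarded terms zero would require solving the commutative Edmonds problem. We ask only that they vanish to order $2e$ at one point. If one of them does not, changing fewer than $2e$ coordinates of the point enlarges the pivot of that round. The sequence of pivot sizes then increases lexicographically, which can happen at most $(s+1)^e$ times.

When the search stops, a dimension count bounds what has been missed. Each missed unit of rank contributes multiplicity $e$ to the cokernel at the chosen point. An invertible linear matrix of size $r$ has total multiplicity at most $r$. Hence at most $r/e$ units are missed.

\paragraph{Hardness for circuits}
A commutator with a variable of $X_i$ removes every monomial that avoids $X_i$. A circuit can do this for all $i$ at an additive cost, and this extracts the permanent from a product of linear forms. More general two-sided multiplications act as prescribed linear maps on a single part. With them a circuit can repeatedly square a matrix of exponential size.

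\subsection{Other Related Results}\label{sec:related}

Changing a constant number of coordinates at a time is the method of \cite{BJP18}. Its analysis through low-order terms of a Schur complement appears in \cite{BBJP19}, and the rank increment step of \cite{ACM24} also examines a Schur complement. Elimination by powers of a parameter is used to compute valuations of Dieudonn\'e determinants \cite{Hir19,Oki19}. The use of commutative symbols for determinants over rings of differential operators goes back to Sato and Kashiwara \cite{SK75}. The deformation we use is Gutt's star product \cite{Gut83,Kat00}.

Qualitative relatives of our reduction are known. Lichtman \cite{Lic00} obtained the free skew field from the enveloping algebra of a free Lie algebra. Jaikin-Zapirain \cite{JZ21} constructed universal skew fields for group algebras of a class of groups that includes the residually torsion-free nilpotent ones. What the algorithm needs is the rate $1/c$, independent of the graph and of the number of variables.

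Worrell \cite{Wor13} showed that computing one coefficient of a multi-tape automaton is $\#\mathrm P$-hard for unbounded $k$. This does not imply hardness of testing whether all coefficients vanish. For $k=1$, circuits of polynomial degree have a randomized polynomial-time identity test \cite{BW05}. Our two-sided operators are an explicit form of a classical argument for prime rings \cite{Mar69}. Their use parallels the simulation of polynomial space by circuits with summation gates \cite{Poi08}.

\subsection*{Organization.}
Section~\ref{sec:prelim} sets up ranks, enveloping algebras and the star product. Section~\ref{sec:lie} gives the algorithm over enveloping algebras. Theorems~\ref{thm:main} and~\ref{thm:hard} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} lists open problems.

\section{Background and Notation}\label{sec:prelim}

Algebras are over $\Q$. Matrices act on column vectors from the left, and $\id_r$ is the $r\times r$ identity matrix. For $\beta\in\mathbb N^n$ we use the usual notation $|\beta|$, $y^\beta$ and $\partial^\beta$.

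\subsection{Rank over Skew Fields}\label{sec:rank}

The rank of a matrix over a skew field is the size of its largest invertible submatrix. Every invertible submatrix is contained in one of maximum size: extend it by a largest invertible submatrix of its Schur complement.

\begin{theorem}[{\cite[Theorem 1.1]{KVV20}, \cite[Theorem 7.2.7]{Coh06}}]\label{thm:kvv}
The ring $\Q\langle X_{[k]}\rangle$ embeds in a skew field $\Uk$ with the following property. Every square matrix over $\Q\langle X_{[k]}\rangle$ that becomes invertible under some homomorphism to a skew field is invertible over $\Uk$.
\end{theorem}

So for a complete multipartite graph $\Gamma$, the quantity $\rank_\Gamma$ is the rank over $\Uk$.

\subsection{Enveloping Algebras}\label{sec:env}

Let $\g$ be a Lie algebra with basis $b_1,\dots,b_n$, and let $U=U(\g)$ be its enveloping algebra. Let $U_d$ be the span of the products of at most $d$ elements of $\g$. We use two standard facts \cite{Dix96}. First, by the Poincar\'e--Birkhoff--Witt (PBW) theorem,
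\[
\dim U_d=u_d:=\binom{n+d}{n}.
\]
Note that $u_{d-a}/u_d\to1$ as $d\to\infty$, for each fixed $a$. Second, $U$ is an Ore domain. It has a skew field of fractions $\Dg$, and any finitely many fractions have a common right denominator. In particular, an $m\times m$ matrix over $U$ is invertible over $\Dg$ if and only if it is injective on $U^m$. We write $\rank_\g$ for the rank over $\Dg$.

\subsection{The Star Product}\label{sec:star}

Let $y_1,\dots,y_n,h$ be commuting variables. Identify $\lambda=(\lambda_1,\dots,\lambda_n)$ with $\sum_i\lambda_ib_i$, and put $\langle\lambda,y\rangle=\sum_i\lambda_iy_i$. The Baker--Campbell--Hausdorff series has the form
\[
\log(\exp\lambda\,\exp\mu)=\lambda+\mu+\sum_{j\ge1}Z_j(\lambda,\mu),
\]
where $Z_j$ is a rational combination of brackets of length $j+1$, each involving both $\lambda$ and $\mu$. Define polynomials $c_{j\beta\gamma}(y)$ by
\[
\exp\Bigl(\sum_{j\ge1}h^j\langle Z_j(\lambda,\mu),y\rangle\Bigr)=\sum_{j,\beta,\gamma}h^j\,c_{j\beta\gamma}(y)\,\lambda^\beta\mu^\gamma,
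\]
and set
\begin{equation}\label{eq:star}
f\star g=\sum_{j,\beta,\gamma}h^j\,c_{j\beta\gamma}(y)\,(\partial^\beta f)(\partial^\gamma g).
\end{equation}
The derivatives are with respect to $y$. Thus $h$ is central, and $f\star g\equiv fg\pmod h$.

A product of $m$ factors $\langle Z_{j_1},y\rangle,\dots,\langle Z_{j_m},y\rangle$ with $j_1+\dots+j_m=j$ has degree $m\le j$ in $y$ and degree $j+m$ in $(\lambda,\mu)$. Its degree in each of $\lambda$ and $\mu$ is at most $j$. Hence every nonzero $c_{j\beta\gamma}$ is homogeneous and satisfies
\begin{equation}\label{eq:order}
|\beta|\le j,\qquad|\gamma|\le j,\qquad\deg c_{j\beta\gamma}=|\beta|+|\gamma|-j\le j .
\end{equation}
In particular $\star$ respects the grading of $\Q[y,h]$ by total degree.

\begin{theorem}[\cite{Gut83}; see {\cite[Sections 1 and 2]{Kat00}}]\label{thm:gutt}
The product $\star$ is associative on $\Q[y,h]$. The algebra $\A=(\Q[y,h],\star)$ is isomorphic, by $y_i\mapsto b_i$, to the enveloping algebra over $\Q[h]$ of $\g$ with the bracket $h[\cdot,\cdot]$.
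\end{theorem}

By the PBW theorem, $y_i\mapsto hb_i$ therefore identifies $\A$ with the subring $\bigoplus_dU_dh^d$ of $U[h]$. For a matrix $Q=\sum_iA_ib_i$ with rational $A_i$, write $Q(y)=\sum_iA_iy_i$.

\begin{lemma}\label{lem:rees}
An $m\times m$ matrix $Q=\sum_iA_ib_i$ is invertible over $\Dg$ if and only if $Q(y)$ is injective on $\A^m$.
\end{lemma}

\begin{proof}
Inside $U[h]$ we have $Q(y)=hQ$. If $Q$ is injective on $U^m$, then $hQ$ is injective on $U[h]^m$. If $Q\xi=0$ with $0\ne\xi\in U_d^m$, then $Q(y)$ kills $h^d\xi\in\A^m$.
\end{proof}

For $\alpha\in\Q^n$, let $\Oa$ be the set of series $f=\sum_{j\ge0}h^jf_j$ in which each $f_j\in\Q(y)$ is defined at $\alpha$. Formula \eqref{eq:star} makes $\Oa$ a ring containing $\A$. Indeed, at each order in $h$, associativity is an identity between differential operators, and such an identity holds for rational functions once it holds for all polynomials. Define the \emph{weight}
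\[
\wt(f)=\min_j\,(2j+\ord_\alpha f_j),
\]
where $\ord_\alpha$ is the order of vanishing at $\alpha$, and put $F_w=\{f\in\Oa:\wt(f)\ge w\}$. The weight of a vector is the least weight of an entry.

\begin{lemma}\label{lem:local}
The ring $\Oa$ has the following properties.
\begin{enumerate}
\item $\wt(f\star g)\ge\wt(f)+\wt(g)$ and $\wt(hf)=\wt(f)+2$. So each $F_w$ is a two-sided ideal.
\item The algebra $\Lambda_d=\Oa/F_{d+1}$ has the basis $\{h^j(y-\alpha)^\beta:2j+|\beta|\le d\}$.
\item A square matrix $P$ over $\Oa$ is invertible if its value at $h=0$, $y=\alpha$ is invertible. In that case, if $V$ is the ordinary inverse of $P|_{h=0}$, then
\begin{equation}\label{eq:inverse}
P^{-1}=V\star\sum_{m\ge0}(\id-P\star V)^{\star m}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:order}, a term of \eqref{eq:star} gains weight $2j$ from $h^j$ and loses at most $2j$ from the derivatives. This gives the first statement. The second is Taylor expansion. For the third, $\id-P\star V$ is divisible by $h$, so the series converges $h$-adically and gives a right inverse. A left inverse is obtained in the same way.
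\end{proof}

\subsection{Circuits and Counting}

Circuits have sum and product gates of fan-in two, and the inputs of a product gate are ordered. The formal degree is $1$ at every leaf, the maximum at a sum gate, and the sum at a product gate. The formal degree of a skew circuit is at most its size.

A language is in $\CeP$ if it is the zero set of a GapP function, that is, of a difference of two $\#\mathrm P$ functions \cite{FFK94}. Valiant \cite{Val79} maps a $3$-CNF formula to an integer matrix whose permanent is a known positive multiple of the number of satisfying assignments. Consequently, deciding whether $\per(Y)=a$, for an integer matrix $Y$ and an integer $a$, is $\CeP$-hard.

\section{An Approximation Algorithm over Enveloping Algebras}\label{sec:lie}

This section proves the following theorem. The Lie algebra need not be nilpotent.

\begin{theorem}\label{thm:lie}
Let $\g$ be given by rational structure constants in a basis $b_1,\dots,b_n$. Let $L=\sum_iA_ib_i$ be an $s\times s$ matrix, and let $e\ge1$. A submatrix of $L$ that is invertible over $\Dg$ and has size at least $(1-1/e)\rank_\g(L)$ can be found deterministically with $(eN)^{O(e^2)}$ bit operations, where $N$ is the length of $(\g,L)$.
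\end{theorem}

\subsection{Pivot Sequences}

A \emph{pivot sequence} $\pi$ consists of pairwise disjoint sets of rows $I_0,\dots,I_{e-1}$ and pairwise disjoint sets of columns $J_0,\dots,J_{e-1}$ of $L$, with $|I_t|=|J_t|=r_t$. The sets may be empty. Its \emph{size} is $\rho=\sum_tr_t$, and $L_\pi$ denotes the $\rho\times\rho$ submatrix of $L$ on all these rows and columns.

Given $\pi$ and a point $\alpha$, start from $M_0=L(y)$ and do the following for $t=0,\dots,e-1$. Write
\[
M_t=\begin{pmatrix}P_t&B_t\\C_t&D_t\end{pmatrix},
\]
where $P_t$ is the block with rows $I_t$ and columns $J_t$. Round $t$ \emph{succeeds} if $P_t$ is invertible at $h=0$, $y=\alpha$; an empty block counts as invertible. In that case define $E_t$ and $M_{t+1}$ by
\begin{equation}\label{eq:schur}
D_t-C_t\star P_t^{-1}\star B_t=E_t+hM_{t+1},\qquad E_t\text{ free of }h .
\end{equation}
These are matrices over $\Oa$. By \eqref{eq:inverse}, as series with coefficients in $\Q(y)$, they depend only on the pivots of rounds $0,\dots,t$ and not on $\alpha$.

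\begin{definition}
The pair $(\pi,\alpha)$ is \emph{admissible} if all $e$ rounds succeed. It is \emph{stable} if in addition every entry of $E_0,\dots,E_{e-1}$ vanishes at $\alpha$ to order at least $2e$.
\end{definition}

\subsection{Stable Pairs Are Nearly Optimal}

\begin{lemma}\label{lem:normal}
Let $(\pi,\alpha)$ be stable, and let $Q$ be a square submatrix of $L$ of size $\rho+q$ that contains $L_\pi$. There are invertible matrices $G,H$ over $\Oa$ with
\[
G\star Q(y)\star H\equiv\diag\bigl(\id_{r_0},\,h\id_{r_1},\,\dots,\,h^{e-1}\id_{r_{e-1}},\,0_{q\times q}\bigr)\pmod{F_{2e}}.
\]
\end{lemma}

\begin{proof}
Let $Q_t$ be the submatrix of $M_t$ on those rows and columns of $Q$ that were not used before round $t$. It contains $P_t$, and the Schur complement of $P_t$ in $Q_t$ is the corresponding submatrix of \eqref{eq:schur}. The entries of $E_t$ lie in $F_{2e}$. So block elimination takes $Q_t$ to a matrix congruent to $\diag(\id_{r_t},hQ_{t+1})$ modulo $F_{2e}$. Since $h$ is central and $F_{2e}$ is a two-sided ideal, we can apply the transformations for $t=0,\dots,e-1$ in turn. The last block is $h^eQ_e$, which is zero modulo $F_{2e}$.
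\end{proof}

\begin{lemma}\label{lem:sound}
If $(\pi,\alpha)$ is stable, then $L_\pi$ is invertible over $\Dg$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:normal} with $q=0$. Let $\xi\in\Oa^\rho$ be nonzero, of weight $w$. The diagonal matrix sends $\xi$ to a vector of weight at most $w+2e-2$. The error term sends it to a vector of weight at least $w+2e$. These cannot cancel. So $L_\pi(y)$ is injective on $\Oa^\rho$, hence on $\A^\rho$, and Lemma~\ref{lem:rees} applies.
\end{proof}

The next lemma turns local information at $\alpha$ into a bound on the rank.

\begin{lemma}\label{lem:complete}
If $(\pi,\alpha)$ is stable and $r=\rank_\g(L)$, then $r-\rho\le r/e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sound}, $L_\pi$ is contained in an $r\times r$ submatrix $Q$ that is invertible over $\Dg$. Put $q=r-\rho$. The matrix $Q(y)$ acts on the finite-dimensional $\Q$-vector space $\Lambda_d^r$. Its kernel and cokernel there have the same dimension $\kappa_d$. We bound $\kappa_d$ in two ways, for $d\ge2e$.

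\emph{Upper bound.} Let $\A_{\le d}$ be the space of polynomials in $y,h$ of total degree at most $d$. By Lemma~\ref{lem:local}, it maps onto $\Lambda_d$. The matrix $Q(y)$ maps $\A_{\le d-1}^r$ into $\A_{\le d}^r$, injectively by Lemma~\ref{lem:rees}. The cokernel on $\Lambda_d^r$ is thus a quotient of $\A_{\le d}^r\big/\bigl(Q(y)\star\A_{\le d-1}^r\bigr)$, and
\[
\kappa_d\le r\,(\dim\A_{\le d}-\dim\A_{\le d-1})=r\,u_d .
\]

\emph{Lower bound.} Replacing $Q(y)$ by the matrix $G\star Q(y)\star H$ of Lemma~\ref{lem:normal} does not change $\kappa_d$. The last $q$ columns of this matrix have entries in $F_{2e}$. So its kernel on $\Lambda_d^r$ contains all vectors that are supported on the last $q$ coordinates and have entries in $F_{d+1-2e}/F_{d+1}$. Since $\dim\Lambda_d=u_d+u_{d-2}+u_{d-4}+\cdots$, we get
\[
\kappa_d\ge q\,(\dim\Lambda_d-\dim\Lambda_{d-2e})=q\sum_{j=0}^{e-1}u_{d-2j}.
\]

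Divide both bounds by $u_d$ and let $d\to\infty$. The result is $qe\le r$.
\end{proof}

\subsection{Rank Increment Step}

To move the point $\alpha$ we need a degree bound. Put $\Delta_t=(5e(s+1))^t$ and $\Delta=\Delta_e$.

\begin{lemma}\label{lem:degree}
Let $(\pi,\alpha)$ be admissible. There are polynomials $\delta_0,\dots,\delta_e\in\Q[y]$, with $\deg\delta_t\le\Delta_t$, such that:
\begin{enumerate}
\item for every point $\alpha'$, rounds $0,\dots,t-1$ succeed at $\alpha'$ if and only if $\delta_t(\alpha')\ne0$;
\item for $t<e$, the entries of $\delta_{t+1}E_t$ are polynomials of degree at most $\Delta_{t+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $\delta_t$ by induction, with one further property: the coefficients of $h^0,\dots,h^{e-t-1}$ in $M_t$, multiplied by $\delta_t$, are polynomial matrices of degree at most $\Delta_t$. Products without a star are ordinary products. We start with $\delta_0=1$.

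Given $\delta_t$, let $\bar P=P_t|_{h=0}$ and $\sigma=\delta_t\det(\delta_t\bar P)$, and set $\delta_{t+1}=\sigma^{4e}$. The first property for $t+1$ follows from the one for $t$. The ordinary inverse of $\bar P$ is $V=\delta_t^2\operatorname{adj}(\delta_t\bar P)/\sigma$. So the entries of $V$ and of the first $e-t$ coefficients of $M_t$ have the form $p/\sigma$, where $p$ and $\sigma$ have degree at most $\Delta'=(s+1)\Delta_t$.

By \eqref{eq:inverse}, the left side of \eqref{eq:schur} is congruent modulo $h^{e-t}$ to an integer combination of $D_t$ and the products $C_t\star V\star(P_t\star V)^{\star m}\star B_t$ with $m<e$. Each product has at most $2e+1$ factors. Apply \eqref{eq:star} and \eqref{eq:order} repeatedly. For $j<e-t$, each entry of the coefficient of $h^j$ is a sum of terms
\[
c(y)\prod_{l}\partial^{\beta_l}(p_l/\sigma),\qquad\deg c\le j,\qquad\sum_l|\beta_l|\le2j,
\]
with at most $2e+1$ values of $l$. The factor $\partial^{\beta}(p/\sigma)$ has denominator $\sigma^{|\beta|+1}$ and numerator of degree at most $(|\beta|+1)\Delta'$. The total power of $\sigma$ is at most $2e+1+2(e-1)\le4e$. After multiplication by $\sigma^{4e}$, each term is therefore a polynomial of degree at most $4e\Delta'+e\le\Delta_{t+1}$. This covers $E_t$ and the first $e-t-1$ coefficients of $M_{t+1}$.
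\end{proof}

\begin{lemma}\label{lem:increment}
Let $(\pi,\alpha)$ be admissible. Suppose that the $(i,j)$ entry $g$ of some $E_t$ satisfies $\partial^\beta g(\alpha)\ne0$, where $|\beta|<2e$. Form $\pi'$ from $\pi$ by adding $i$ to $I_t$ and $j$ to $J_t$, and emptying the pivots of all later rounds. Then $(\pi',\alpha')$ is admissible for some $\alpha'$ obtained from $\alpha$ by setting the coordinates in the support of $\beta$ to values in $\{0,1,\dots,2\Delta\}$.
\end{lemma}

\begin{proof}
Consider the affine subspace through $\alpha$ in which only the coordinates in the support of $\beta$ vary. The restriction of $g$ to it is nonzero, and $\delta_{t+1}(\alpha)\ne0$. So $\delta_{t+1}\cdot(\delta_{t+1}g)$ restricts to a nonzero polynomial of degree at most $2\Delta$. It is nonzero at some point $\alpha'$ of the stated grid.

By Lemma~\ref{lem:degree}, rounds $0,\dots,t$ of $\pi$ succeed at $\alpha'$, and $g(\alpha')\ne0$. The first $t$ rounds of $\pi'$ are the same as those of $\pi$. Since $\star$ is the ordinary product at $h=0$, the enlarged pivot of round $t$ has determinant $\pm\det(P_t|_{h=0})\cdot g$ there. This is nonzero at $\alpha'$. The later rounds have empty pivots and succeed trivially.
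\end{proof}

\subsection{The Algorithm}

\begin{description}
\item[Input:] The structure constants of $\g$, the matrix $L$, and $e\ge1$.
\item[Output:] A submatrix of $L$ as in Theorem~\ref{thm:lie}.
\item[Steps:]\leavevmode
\begin{enumerate}
\item Let all pivots of $\pi$ be empty, and let $\alpha=0$.
\item Compute the Taylor coefficients of $E_0,\dots,E_{e-1}$ at $\alpha$ of order less than $2e$. If they all vanish, output $L_\pi$ and stop.
\item Otherwise choose a nonzero coefficient and form $\pi'$ as in Lemma~\ref{lem:increment}. Try the grid points $\alpha'$ until $(\pi',\alpha')$ is admissible. Replace $(\pi,\alpha)$ by this pair and return to Step~2.
\end{enumerate}
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
The current pair is always admissible, by Lemma~\ref{lem:increment}. The final pair is stable, so Lemmas~\ref{lem:sound} and~\ref{lem:complete} give correctness.

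Each execution of Step~3 increases $(r_0,\dots,r_{e-1})$ lexicographically, so there are at most $(s+1)^e$ of them. Each tries at most $(2\Delta+1)^{2e}=(eN)^{O(e^2)}$ points. All coordinates of $\alpha$ stay in $\{0,\dots,2\Delta\}$.

It remains to test a given pair for admissibility and stability. We compute in $\Lambda_{4e-1}$, which has dimension $m\le(n+2)^{4e}$. Its multiplication table involves only the $c_{j\beta\gamma}$ with $j<2e$. These are obtained by expanding polynomials of degree $O(e)$ in $3n$ variables, so the table can be computed in time $(eN)^{O(e)}$.

If $M_t$ is known modulo $F_w$ with $w\ge2$, we can tell whether round $t$ succeeds. If it does, the Schur complement is known modulo $F_w$. This gives the Taylor coefficients of $E_t$ of order less than $w$, and gives $M_{t+1}$ modulo $F_{w-2}$. Starting from $w=4e$, we have $w\ge2e$ in every round, which suffices.

A round consists of solving rational linear systems of order at most $sm$ and multiplying matrices of that order. It multiplies the bit length by at most $(sm)^{O(1)}$. After $e$ rounds, both the bit length and the time are $(eN)^{O(e^2)}$.
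\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{Reduction to a Nilpotent Lie Algebra}

Adjoin to $R_\Gamma$ a central variable $x_0$, and homogenize $T$ to
\[
L=A_0x_0+\sum_{x\in X}A_xx .
\]
For $c\ge2$, let $\B$ be the quotient of $R_\Gamma[x_0]$ by the ideal spanned by the monomials of length at least $c$. Let $\g$ be the Lie subalgebra of $\B$ generated by $X\cup\{x_0\}$. It is graded by length, and so is $U=U(\g)$. We regard $L$ as a matrix with entries in $\g$, homogeneous of length one.

\begin{lemma}\label{lem:down}
If a square submatrix of $L$ is invertible over $\Dg$, then the corresponding submatrix of $T$ has full $\Gamma$-rank.
\end{lemma}

\begin{proof}
The element $x_0$ is nonzero and central in $\Dg$. Variables adjacent in $\Gamma$ have bracket zero in $\g$. So $x\mapsto xx_0^{-1}$ defines a homomorphism $R_\Gamma\to\Dg$, and it sends $T$ to $Lx_0^{-1}$.
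\end{proof}

\begin{proposition}\label{prop:nilpotent}
$\displaystyle\Bigl(1-\frac1c\Bigr)\rank_\Gamma(T)\le\rank_\g(L)\le\rank_\Gamma(T)$.
\end{proposition}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:down}. For the lower bound, put $r=\rank_\Gamma(T)$ and $r'=\rank_\g(L)$. Choose a skew field $\D$ and $\varphi:R_\Gamma\to\D$ with $\rank\varphi(T)=r$, and set $\varphi(x_0)=1$.

Let $\tau$ be a central variable and $V=\D[\tau]/(\tau^c)$. This is a right $\D$-vector space of dimension $c$. Let each variable $x$ act on $V$ by left multiplication by $\tau\varphi(x)$. This is a $\D$-linear action of $\B$, hence of $\g$. The matrix $L$ acts on $V^s$ as $L_V=\tau\varphi(T)$, which has rank $(c-1)r$. Choose a $\D$-subspace $Y\subseteq V^s$ of dimension $(c-1)r$ on which $L_V$ is injective.

Let $\g$ act on $W=U\otimes_\Q V$ by $b(u\otimes v)=bu\otimes v+u\otimes bv$. Let $m_d$ be the $\D$-dimension of the image of $(U_d\otimes V)^s$ under $L$. We estimate $m_d$ in two ways.

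\emph{Lower bound.} On $W^s$ the matrix $L$ acts as $L\otimes1+1\otimes L_V$. The first summand raises the length in $U$ by one, and the second preserves it. If $w\in U\otimes Y$ is nonzero, its component of least length has a nonzero image under $1\otimes L_V$, and nothing else in $Lw$ has that length. So $L$ is injective on $U\otimes Y$, and
\[
m_d\ge(c-1)\,r\,u_d .
\]

\emph{Upper bound.} We use the standard tensor identity. Let $W_0$ be $U\otimes V$ with $\g$ acting on the first factor only, and define $\theta:W_0\to W$ by $\theta(u\otimes v)=u\cdot(1\otimes v)$. This map is $U$-linear and $\D$-linear. For $u\in U_d$ we have $\theta(u\otimes v)\equiv u\otimes v$ modulo $U_{d-1}\otimes V$. Hence $\theta$ is a bijection of each $U_d\otimes V$ onto itself. We may therefore compute $m_d$ in $W_0$, which gives $m_d=c\cdot\dim_\Q(L\,U_d^s)$.

The kernel of $L$ over $\Dg$ has dimension $s-r'$. Clearing right denominators gives a basis $\xi_1,\dots,\xi_{s-r'}$ of it that lies in $U_a^s$ for some $a$. The kernel of $L$ on $U_d^s$ then contains the direct sum of the spaces $\xi_iU_{d-a}$. Thus
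\[
m_d\le c\,\bigl(s\,u_d-(s-r')\,u_{d-a}\bigr).
\]

Dividing both bounds by $u_d$ and letting $d\to\infty$ gives $(c-1)r\le cr'$.
\end{proof}

\begin{theorem*}[Theorem~\ref{thm:main}, restated]
Given $\Gamma$, $T$ and $\varepsilon\in(0,1)$, a square submatrix of $T$ of full $\Gamma$-rank and size at least $(1-\varepsilon)\rank_\Gamma(T)$ can be found deterministically with $N^{O(1/\varepsilon^3)}$ bit operations.
\end{theorem*}

\begin{proof}
Take $c=e=\lceil2/\varepsilon\rceil$. The algebra $\B$ has as a basis the classes of words of length less than $c$ under swaps of adjacent commuting letters. There are $N^{O(c)}$ such words, and the classes are found by a graph search. The Lie algebra $\g$ is spanned by the left-normed brackets of fewer than $c$ variables. By linear algebra in $\B$ we find, in time $N^{O(c)}$, a basis of $\g$ containing the variables, together with its structure constants.

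Apply Theorem~\ref{thm:lie} to $\g$ and $L$. This takes $(eN^{O(c)})^{O(e^2)}=N^{O(1/\varepsilon^3)}$ bit operations. Output the submatrix of $T$ on the rows and columns found. By Lemma~\ref{lem:down} it has full $\Gamma$-rank. By Proposition~\ref{prop:nilpotent} its size is at least
\[
(1-1/e)(1-1/c)\rank_\Gamma(T)\ge(1-\varepsilon)\rank_\Gamma(T).
\]
For a complete multipartite graph, Theorem~\ref{thm:kvv} shows that it is invertible over $\Uk$.
\end{proof}

\subsection{Identity Testing of Partially Commutative Circuits}

In this subsection $X_i=\{x_i,z_i\}$ for $1\le i\le k$. A product of nonzero elements, one from each $\Q\langle X_i\rangle$, is a nonzero element of the tensor product $\Q\langle X_{[k]}\rangle$.

\subsubsection{Extracting the permanent}

Write $\ad_i(f)=z_if-fz_i$ and $\Omega=\prod_{i=1}^k(z_ix_i-x_iz_i)\ne0$.

\begin{lemma}\label{lem:per}
For every $k\times k$ matrix $Y$ with central entries,
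\[
\ad_1\cdots\ad_k\Bigl(\prod_{i=1}^k\sum_{j=1}^kY_{ij}x_j\Bigr)=\per(Y)\,\Omega .
\]
The left side has a skew circuit of size $O(k^2)$.
\end{lemma}

\begin{proof}
The $x_j$ commute with one another. So the product is a combination of monomials $\prod_jx_j^{m_j}$ with $\sum_jm_j=k$. The operator $\ad_1\cdots\ad_k$ sends such a monomial to $\prod_j(z_jx_j^{m_j}-x_j^{m_j}z_j)$, which is zero if some $m_j$ is zero. Only $x_1\cdots x_k$ survives, and its coefficient is $\per(Y)$.

Multiplying by one linear form takes $O(k)$ skew gates, and applying one $\ad_i$ takes $O(1)$.
\end{proof}

The lemma also shows that two basic closure properties of commutative circuits, under division \cite{Str73} and under taking factors \cite{Kal89}, are unlikely to extend to this setting.

\begin{corollary}
The $k\times k$ permanent has a circuit of size $O(k^2)$ with one inversion, using $2k$ auxiliary partially commuting variables. If division can be eliminated from partially commutative circuits at a cost polynomial in size and degree, or if their factors have circuits of such size, then $\mathrm{VP}=\mathrm{VNP}$ over $\Q$.
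\end{corollary}

\begin{proof}
Let the $Y_{ij}$ be variables, each in a part of its own. Then $\per(Y)$ is a factor of the polynomial in Lemma~\ref{lem:per}, and is obtained from it by multiplying by $\Omega^{-1}$. In a division-free circuit for $\per(Y)$ we can set all $x_i$ and $z_i$ to zero, which leaves a commutative circuit.
\end{proof}

\subsubsection{Squaring a matrix of exponential size}

Let $\St(w_1,\dots,w_m)=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\,w_{\sigma(1)}\cdots w_{\sigma(m)}$ be the standard polynomial.

\begin{lemma}\label{lem:select}
Let $p_1,\dots,p_m\in\Q\langle X_i\rangle$ be linearly independent and homogeneous of the same degree. Put $\omega=\St(p_1,\dots,p_m)$, and let $\Phi_j(w)$ be the same expression with $w$ in place of $p_j$. Then $\omega\ne0$. For every polynomial $g$ in the other parts, $\Phi_j(p_lg)$ equals $\omega g$ if $l=j$, and is zero otherwise.
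\end{lemma}

\begin{proof}
If the $p_j$ have degree $d$, concatenation identifies the degree-$md$ component of $\Q\langle X_i\rangle$ with the $m$-th tensor power of the degree-$d$ component. So the products $p_{\sigma(1)}\cdots p_{\sigma(m)}$ are linearly independent, and $\omega\ne0$. The second claim holds because $g$ commutes with every $p_j$ and $\St$ is alternating.
\end{proof}

A \emph{frame} $f$ assigns to each part $i$ four polynomials $f^i_{ab}\in\Q\langle X_i\rangle$, for $a,b\in\{0,1\}$, that are linearly independent and homogeneous of the same degree. It encodes a matrix $M$ with rows and columns indexed by $\{0,1\}^k$ as
\[
[M]_f=\sum_{u,v\in\{0,1\}^k}M_{uv}\prod_{i=1}^kf^i_{u_iv_i}.
\]

\begin{lemma}\label{lem:square}
From gates computing a frame $f$ and $[M]_f$, one can compute another frame $f'$ and $[M^2]_{f'}$ with $O(k)$ further gates.
\end{lemma}

\begin{proof}
One product gate gives
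\[
[M]_f^2=\sum_{u,v,u',v'}M_{uv}M_{u'v'}\prod_if^i_{u_iv_i}f^i_{u'_iv'_i}.
\]
For each $i$, the sixteen products $f^i_{ab}f^i_{a'b'}$ are linearly independent and homogeneous of the same degree. Let $\omega_i$ and $\Phi^i_{ab,a'b'}$ be the polynomial and the operators that Lemma~\ref{lem:select} gives for them. Define
\[
\Psi_i(w)=\sum_{a,b,b'}\Phi^i_{ab,bb'}(w)\,f^i_{ab'} .
\]
For $g$ in the other parts, $\Psi_i$ sends $f^i_{ab}f^i_{a'b'}\,g$ to $\omega_if^i_{ab'}\,g$ if $b=a'$, and to zero otherwise. Hence $\Psi_1\cdots\Psi_k([M]_f^2)=[M^2]_{f'}$, where $(f')^i_{ab}=\omega_if^i_{ab}$. This is again a frame, since $\Q\langle X_i\rangle$ is a domain. Applying $\Psi_i$ and computing $(f')^i$ take a constant number of gates.
\end{proof}

\begin{theorem*}[Theorem~\ref{thm:hard}, restated]
With $k$ part of the input, identity testing over $X_{[k]}$ is $\CeP$-complete for skew circuits and for circuits whose formal degree is at most their size. For general circuits it is $\mathrm{PSPACE}$-hard. The lower bounds hold with two variables in each part.
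\end{theorem*}

\begin{proof}
\emph{Hardness for $\CeP$.} Given an integer matrix $Y$ and an integer $a$, apply Lemma~\ref{lem:per} to $Y$ and to the identity matrix. This gives a skew circuit for $(\per(Y)-a)\,\Omega$, which is zero exactly when $\per(Y)=a$.

\emph{Membership in $\CeP$.} The output of a circuit is the sum, over its parse trees, of an integer times a monomial. When the formal degree is at most the size, each parse tree has polynomial size. The sum of the squares of the coefficients of the output is the sum, over pairs of parse trees with equal monomials, of the product of their integers. Two monomials are equal exactly when their projections to each part agree, which is easy to test. So this sum of squares is a GapP function, and it vanishes exactly when the output does.

\emph{Hardness for $\mathrm{PSPACE}$.} Take a polynomial-space machine with a unique accepting configuration. Encode its configurations on a given input as strings in $\{0,1\}^k$, using a constant number of bits per cell for the symbol and for the state, if the head is there. Applying a transition at a given position requires certain bits to have prescribed values and overwrites them. Its $0/1$ matrix is therefore a Kronecker product of $k$ matrices of size $2\times2$, each a matrix unit or the identity. Let $M$ be the identity plus the sum of these polynomially many matrices. If $u$ and $v$ are the initial and accepting configurations, the machine accepts exactly when $(M^{2^k})_{uv}\ne0$.

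Start with the frame $f$ that consists of the four words of length two in each part. The encoding of a Kronecker product $\bigotimes_iM^{(i)}$ is $\prod_i\sum_{a,b}M^{(i)}_{ab}f^i_{ab}$, so $[M]_f$ has a circuit of polynomial size. Apply Lemma~\ref{lem:square} $k$ times to obtain $[M^{2^k}]_{f'}$ for some frame $f'$. Finally, in each part $i$, use Lemma~\ref{lem:select} with $m=4$ to select $(f')^i_{u_iv_i}$. The result is $(M^{2^k})_{uv}$ times a nonzero polynomial. The circuit can be written down in polynomial time, and it computes zero exactly when the machine rejects. As PSPACE is closed under complement, the theorem follows.
\end{proof}

\section{Discussion}\label{sec:discussion}

With unboundedly many parts, the rank of a linear matrix can be approximated in deterministic polynomial time, while identity testing for circuits is intractable. The following questions are left open.

\begin{enumerate}
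\item Is singularity over $\Uk$, or equivalence of multi-tape weighted automata, in BPP for unbounded $k$? The proof of Theorem~\ref{thm:hard} does not carry over, because in an ABP the obvious way to take a commutator doubles the size. The algorithm of Section~\ref{sec:lie} does not suffice either, because $\Omega$ has a linear-size ABP and is divisible by $h^k$ in $\A$.
\item Can the exponent $O(1/\varepsilon^3)$ be lowered to $O(1/\varepsilon)$, as in the commutative case \cite{BJP18}?
\item The coefficients of the star product have denominators, so we have worked over $\Q$. Does Theorem~\ref{thm:main} hold over fields of positive characteristic?
\end{enumerate}

\end{document}
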